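\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\M{\mathcal M_p}
\def\F{\mathcal F}
\def\Sc{\mathcal S}
\def\e{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Failure of the J\"orgens-Calabi-Pogorelov theorem for $p$-plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Monge-Amp\`ere type equation for $p$-pluri\-sub\-harmonic functions with constant right hand side has nonquadratic real analytic solutions on $\R^n$ for all $2\leq p\leq n-1$. For $p\geq3$ we obtain solutions of polynomial growth and, with at most nine exceptional pairs $(n,p)$, solutions which are in addition positive.
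\end{abstract}

\section*{Introduction}

A function on $\R^n$ is convex if it is subharmonic on every line. Asking instead for subharmonicity on every $p$-dimensional plane leads to the {\it $p$-plurisubharmonic} functions of Harvey and Lawson. For a $C^2$ function this means that every sum of $p$ eigenvalues of the Hessian is nonnegative. The planes may be replaced by minimal submanifolds \cite{HL13}:

\begin{theorem}[Harvey-Lawson]\label{HL}
A $C^2$ $p$-plurisubharmonic function is subharmonic on every $p$-dimensional minimal submanifold of its domain.
\end{theorem}

The counterpart of the Monge-Amp\`ere equation in this class is
\begin{equation}\label{eq}
\M(u):=\prod_{i_1<\cdots<i_p}(\lambda_{i_1}+\cdots+\lambda_{i_p})=1,
\end{equation}
where $\lambda_i$ are the eigenvalues of $D^2u$. Solutions are always understood to be $p$-plurisubharmonic. For $p=1$ the equation reads $\det D^2u=1$, and by the theorem of J\"orgens, Calabi and Pogorelov \cite{J,C,P} all its entire solutions are quadratic polynomials. For $p=n-1$ it is the real form of the equation studied in \cite{TW}. Dinew \cite{D} established interior estimates for (\ref{eq}) and deduced the following result.

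\begin{theorem}[Dinew]\label{Dinew}
A smooth entire solution of (\ref{eq}) with $c|x|^2-C\leq u\leq C|x|^2+C$ for some $c,C>0$ is a quadratic polynomial.
\end{theorem}

This leaves the question whether a growth assumption is needed at all. One might hope that it is not. For $p<n$ the Hessian of a $p$-plurisubharmonic function is controlled by its Laplacian, just as in the convex case, and only affine functions are $p$-plurisubharmonic together with their negatives. Our main result settles the question for all $n$ and $p$.

\begin{theorem}[Nonquadratic entire solutions]\label{A}
Let $2\leq p\leq n-1$. Then (\ref{eq}) has a real analytic solution on $\R^n$ which is not a quadratic polynomial. If $p\geq3$ it can be chosen of polynomial growth.
\end{theorem}

Thus the J\"orgens-Calabi-Pogorelov theorem holds for $\M$ only when $p=1$. A convex function is bounded below after subtracting a linear one, so it is natural to try to restore rigidity by a lower bound. This fails too, even together with polynomial growth.

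\begin{theorem}[Positive solutions]\label{B}
Suppose that $3\leq p\leq n-3$, or $p=n-2\geq8$, or $p=n-1\geq7$. Then (\ref{eq}) has a positive real analytic solution on $\R^n$ of polynomial growth which is not a quadratic polynomial.
\end{theorem}

The assumption covers all pairs with $3\leq p<n$ except nine. We do not know whether Theorem \ref{B} holds for these pairs or for $p=2$, nor whether polynomial growth is possible for $p=2$.

The solutions in Theorem \ref{A} are not explicit. We solve a Dirichlet problem in a slab with large rotationally symmetric data, tuned so that the Hessian at the origin stays fixed. We then rescale at the first scale where the solution departs from its quadratic Taylor polynomial. The difficulty is to show that the rescaled solutions do not blow up at a finite distance, which for $p=1$ they must do. We prove that they are concave in the squared distance to the axis. Catenoids and the $p$-plurisubharmonic function $\log|x|$ then give a doubling inequality. In Theorem \ref{B} the solutions are trapped below homogeneous solutions of $\M(U)=0$ which vanish on minimal cones: a pair of orthogonal subspaces, a complex quadric cone, or the Simons cone.

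{\bf Relation to previous work.} Dinew asked whether the upper bound in Theorem \ref{Dinew} can be dropped. Chu and Dinew \cite{CD} showed this for semiconvex solutions, and Dong \cite{Do} for $n=3$, $p=2$ under a cone condition on the Hessian. Theorem \ref{B} shows that, in its range, the quadratic lower bound in this question cannot be replaced by a constant one. We know of no earlier nonquadratic entire solution of (\ref{eq}) with $1<p<n$.

The closest earlier result is due to Warren \cite{W}, who found nonpolynomial entire solutions of $\sigma_k(D^2u)=1$ for $2k\leq n+1$. They have the form $\mu(t)|y|^2+\nu(t)$. For (\ref{eq}) this ansatz gives only quadratic polynomials, see (\ref{affine}). For recent rigidity theorems for $\sigma_k$ we refer to \cite{HJ,ZZ}, and for the role of minimal surfaces in the $\sigma_2$ equation to \cite{M}. Our concavity argument adapts the envelope method of Alvarez, Lasry and Lions \cite{ALL}. The invariant region in Section 5 follows the treatment of the Simons cone by Bombieri, De Giorgi and Giusti \cite{BDG}.

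Section 1 contains preliminaries and a regularity criterion. The slab problem is solved in Section 2 and the growth estimate is proved in Section 3. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5. The last section is independent of Sections 2--4.

\section{Preliminaries}

\subsection{Notation and conventions}
We assume $2\leq p\leq n-1$. The letters $c,C$ stand for positive constants. The sums of $p$ eigenvalues of a symmetric matrix $A$ are called its {\it $p$-sums}. The least of them is the minimum of the traces $\tr_\Pi A$ over $p$-planes $\Pi$. The matrices with positive $p$-sums form an open convex cone $P_p$, and $P_2\subset P_3\subset\cdots$. The function $\M^{1/\binom np}$ is concave on $P_p$ (see \cite{D}). Hence
$$\F:=\{A\in P_p:\ \M(A)\geq1\}$$
is closed and convex, and $\F+\overline P_p\subset\F$. Away from the origin $\log|x|$ is $2$-plurisubharmonic and $-1/|x|$ is $3$-plurisubharmonic.

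\subsection{Weak solutions and interior estimates}
A continuous function is a {\it subsolution} if every $C^2$ function touching it from above has Hessian in $\F$ at the contact point. It is a {\it supersolution} if no $C^2$ function touching it from below has Hessian in $\Int\F$ there. A {\it weak solution} is both. We use the following standard facts (see \cite{HL09}). The comparison principle holds on bounded domains. Both notions pass to locally uniform limits, and for $C^{1,1}$ functions they can be checked almost everywhere. Since $\F$ is convex, convex combinations and mollifications of subsolutions are subsolutions.

\begin{theorem}[Caffarelli-Nirenberg-Spruck \cite{CNS}]\label{CNS}
On an ellipsoid $E$ the Dirichlet problem for (\ref{eq}) with smooth boundary data has a unique solution in $C^\infty(\overline E)$.
\end{theorem}

\begin{theorem}[Dinew \cite{D}]\label{est}
Let $u$ be a smooth solution of (\ref{eq}).

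{\rm(i)} If $u$ is defined near $\overline{B_r(x_0)}$, then $|Du(x_0)|\leq C(n,p,r,\sup_{B_r(x_0)}|u|)$.

{\rm(ii)} Let $D$ be a bounded domain, with $u$ and a smooth $p$-plurisubharmonic function $w$ defined near $\overline D$. If $w>u$ in $D$ and $w=u$ on $\pa D$, then $(w-u)^2|D^2u|\leq C$ in $D$, with $C$ depending on $n,p$ and the $C^1$ norms of $u$ and $w$.
\end{theorem}

By (i), locally bounded sequences of smooth solutions subconverge locally uniformly to weak solutions.

\begin{lemma}\label{reg}
Let $u$ be a weak solution near the closure of an ellipsoid $E$ and let $D\Subset E$ be open. Let $w$ be smooth and $p$-plurisubharmonic near $\overline D$, with $w<u$ on $\pa D$. Then $u$ is real analytic in $D\cap\{u<w\}$. Smooth solutions converging to $u$ uniformly near $\overline D$ converge in $C^2_{loc}$ on this set.
\end{lemma}
\begin{proof}
By Theorem \ref{CNS} and comparison, $u$ is a uniform limit on $E$ of smooth solutions. Let $u_j$ be any sequence as in the statement. For large $j$ we have $w<u_j$ on $\pa D$. Theorem \ref{est} bounds $Du_j$ on $D$, and then bounds $D^2u_j$ locally in $D\cap\{u<w\}$. On bounded subsets of $\F$ all $p$-sums are bounded away from zero, so the equation is uniformly elliptic there. The Evans-Krylov and Schauder estimates \cite{GT} give the convergence. Smooth solutions of analytic elliptic equations are analytic.
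\end{proof}

\subsection{Rotational functions}
In Sections 1--4 we write $x=(y,t)\in\R^{n-1}\times\R$, $s=|y|$ and $\rho=s^2/2$. A function is {\it rotational} if it depends only on $s$ and $t$. If $v$ is smooth and rotational, it is smooth in $(\rho,t)$ up to $\rho=0$. Its Hessian has the eigenvalue $v_\rho$ with multiplicity $n-2$, and the complementary block is
\begin{equation}\label{hess}
\begin{pmatrix}v_\rho+2\rho v_{\rho\rho}&sv_{\rho t}\\ sv_{\rho t}&v_{tt}\end{pmatrix}.
\end{equation}
A rotational subsolution is subharmonic on horizontal $p$-planes, hence nondecreasing in $s$. For $m>0$ we have the quadratic solutions
$$Q_m=m\rho+\tfrac12K(m)t^2,\qquad K(m):=(pm)^{-\frac{n-p}p}-(p-1)m.$$
The function $K$ is decreasing.

\begin{lemma}\label{interval}
Let $\ell=\mu(t)\rho+\nu(t)$ and $\mu(t_0)>0$. The set of $\rho\geq0$ for which $D^2\ell\in\Int\F$ at $(\rho,t_0)$ is an interval.
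\end{lemma}
\begin{proof}
Put $Y=(p-1)\mu+\ell_{tt}$ and $Z=p\mu Y-2\rho(\mu')^2$. By (\ref{hess}), $D^2\ell\in P_p$ exactly when $Z>0$. In that case $Y>0$ and
\begin{equation}\label{affine}
\M(\ell)=(p\mu)^{\binom{n-2}p}\,Y^{\binom{n-2}{p-2}}\,Z^{\binom{n-2}{p-1}}.
\end{equation}
Both $Y$ and $Z$ are affine in $\rho$, so $\log\M(\ell)$ is concave in $\rho$.
\end{proof}

The next lemma builds the barrier required in Lemma \ref{reg} out of the solution itself.

\begin{lemma}\label{horiz}
Let $u$ be a rotational weak solution in a slab around the hyperplane $\{t=t_0\}$, with $D^2_yu\leq\Lambda I$ in the sense of distributions. If $u$ is not constant on this hyperplane, then it is real analytic near it. Smooth solutions converging to $u$ locally uniformly converge in $C^2_{loc}$ near the hyperplane.
\end{lemma}
\begin{proof}
Fix $x_0=(y_0,t_0)$. A nonconstant subharmonic function has no maximum, so $u(s_1,t_0)>u(x_0)$ for some $s_1>|y_0|$. Let
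$$D=\{s<s_1,\ |t-t_0|<\eta\},\qquad q=u(x_0)+\delta+\delta\rho-B(t-t_0)^2.$$
Choosing $\delta,\eta$ small and then $B$ large, we get $q<u$ on $\pa D$ and $q(x_0)>u(x_0)$.

We claim that there is $\theta>0$ such that $A+\theta D^2q\in\overline P_p$ for every $A\in\F$ whose horizontal block is at most $\Lambda I$. Let $\Pi$ be a $p$-plane with $\tr_\Pi D^2q<0$. Then the projection of $e_n$ onto $\Pi$ has squared length at least $c_1=p\delta/(2B+\delta)$. It suffices to bound $\tr_\Pi A$ below by a positive constant.

By interlacing, all eigenvalues of $A$ but the largest are at most $\Lambda$. As $p\leq n-1$, this gives $A+CI\geq0$. So the horizontal block is bounded and $|A_{in}|^2\leq C(A_{nn}+C)$ for $i<n$. If $A_{nn}$ is large, then $\tr_\Pi A\geq c_1A_{nn}-C\sqrt{A_{nn}}-C\geq1$. Otherwise $A$ lies in a bounded subset of $\F$ and its $p$-sums are bounded away from zero. This proves the claim.

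The Hessian of a mollification $u_\e$ satisfies the assumptions of the claim. Hence $w=(u_\e+\theta q)/(1+\theta)$ is $p$-plurisubharmonic. For small $\e$ we have $w<u$ on $\pa D$ and $w(x_0)>u(x_0)$, so Lemma \ref{reg} applies.
\end{proof}

\section{Solutions in a slab}

Fix $a>0$ for Sections 2--4.

\begin{definition}
The class $\Sc_T$ consists of the rotational functions $u$, even in $t$, which are continuous for $|t|\leq T$, are smooth solutions of (\ref{eq}) for $|t|<T$, and satisfy:

{\rm(i)} $u(0)=0$ and $u$ is concave in $\rho$;

{\rm(ii)} $f(t):=u_\rho|_{\rho=0}$ is nondecreasing on $[0,T)$ and $f(0)=a$.
\end{definition}

\begin{theorem}\label{slab}
For every $M>0$ there are $m\in(0,a]$ and $u_M\in\Sc_1$ such that
$$u_M=m\rho+M\log(1+\rho)+const\quad\text{on }\{|t|=1\}.$$
\end{theorem}

We first record a comparison principle.

\begin{lemma}\label{comp}
Let $v$ be a subsolution and $u$ a supersolution in $\{|t|<\tau\}$, both continuous up to the boundary, where $v\leq u$. If $v\leq u+C$ and $u\geq m\rho-C$ for some $m>0$, then $v\leq u$.
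\end{lemma}
\begin{proof}
Choose $C'$ so that $v_0=Q_{m/2}+t^2-C'$ satisfies $v_0\leq u-m\rho/2$. The subsolution $(1-\e)v+\e v_0$ lies below $u$ on the boundary and for large $\rho$, hence everywhere. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slab}]
For now let $m>0$ be arbitrary and put $\varphi(\rho)=m\rho+M\log(1+\rho)$.

{\it Step 1: existence.} By (\ref{hess}) the function $\log(1+\rho)+t^2/2$ is $2$-pluri\-sub\-harmonic. So $\underline u=\varphi-\frac12(K(m)+M)(1-t^2)$ is a subsolution. For every $\rho_0\geq0$ the quadratic solution
$$V_{\rho_0}=\varphi(\rho_0)+\varphi'(\rho_0)(\rho-\rho_0)-\tfrac12K(\varphi'(\rho_0))(1-t^2)$$
lies above $\underline u$ in the slab $\{|t|\leq1\}$. Solve (\ref{eq}) in the ellipsoids $\{s^2/R^2+t^2<1\}$ with boundary data $\underline u$, and let $R\to\infty$ along a subsequence. We get a rotational weak solution $u$, even in $t$, with
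\begin{equation}\label{bar}
\underline u\leq u\leq\inf_{\rho_0}V_{\rho_0},\qquad\text{and hence}\qquad|u-\varphi|\leq C(1-t^2).
\end{equation}
By Lemma \ref{comp} it is the only weak solution with the last property.

{\it Step 2: smoothness.} Suppose that $D^2_yu\leq\Lambda I$ on $\{|t|=\tau\}$, where $0<\tau\leq1$. For a horizontal vector $\xi$, apply Lemma \ref{comp} to the subsolution
$$\tfrac12\big(u(x+\xi)+u(x-\xi)-\Lambda|\xi|^2\big).$$
It follows that $D^2_yu\leq\Lambda I$ in $\{|t|\leq\tau\}$. For $\tau=1$ we may take $\Lambda=m+M$. So $u$ is smooth in the open slab by Lemma \ref{horiz}.

{\it Step 3: concavity.} In this step the variables are $(\rho,t)$, and a hat denotes the concave envelope in $\rho\in[0,\infty)$ for fixed $t$. Let $v=(1-\e)u+\e v_0$, with $v_0$ from Lemma \ref{comp}. Then $v\leq u$, $D^2v\in\Int\F$ and $\hat v=(1-\e)\hat u+\e v_0$. It suffices to prove $\hat v\leq u$ and let $\e\to0$.

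Put $m'=(1-\e/2)m$. By (\ref{bar}), $v-m'\rho$ tends to $+\infty$ and is $o(\rho)$, uniformly in $t$. So the supporting lines of $\hat v(\cdot,t)$ have slopes greater than $m'$ and touch $v(\cdot,t)$ on compact sets. Also $\hat v$ is upper semicontinuous, being the infimum over $\mu>m'$ of the continuous functions $\mu\rho+\max_{\rho'}(v(\rho',t)-\mu\rho')$. Since $|\hat u-\varphi|\leq C(1-t^2)$, the function $\hat v-u$ is nonpositive for $|t|=1$ and for large $\rho$.

Suppose that it has a positive maximum at $(\rho_0,t_0)$. Then $\hat v>v$ there. So there are $0\leq\rho_1<\rho_0<\rho_2$ and a line of positive slope which lies above $v(\cdot,t_0)$, touches it at $\rho_1$ and $\rho_2$, and equals $\hat v$ at $\rho_0$. Take numbers $a_1,a_2$, with $a_1=0$ if $\rho_1=0$. For $t$ near $t_0$ let $\ell=\mu(t)\rho+\nu(t)$ be the function which agrees with $v$ at the two points $\rho=\rho_i+a_i(t-t_0)$. Near $(\rho_0,t_0)$ we have $\ell\leq\hat v$, with equality at that point. Hence $\ell-u$ has a local maximum there and $D^2\ell\notin\Int\F$ at $(\rho_0,t_0)$. We shall choose the $a_i$ so that $D^2\ell\in\Int\F$ at both points $(\rho_i,t_0)$, which contradicts Lemma \ref{interval}.

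Let $w=\ell-v$. At $(\rho_i,t_0)$ we have $w_\rho=0$ and $w_{\rho\rho}\geq0$ if $\rho_i>0$, while $w_\rho\geq0$ if $\rho_i=0$. Differentiating $w(\rho_i+a_i(t-t_0),t)=0$ gives
$$w_t=0,\qquad w_{tt}=-2a_iw_{\rho t}-a_i^2w_{\rho\rho}\qquad\text{at }(\rho_i,t_0).$$
The two equations $w_t=0$ determine $\mu'(t_0)$. So $w_{\rho t}$ and $w_{\rho\rho}$ do not depend on $a_1,a_2$.

If $\rho_i=0$, or $w_{\rho\rho}=w_{\rho t}=0$, take $a_i=0$. If $\rho_i>0$ and $w_{\rho\rho}>0$, take $a_i=-w_{\rho t}/w_{\rho\rho}$. In these cases (\ref{hess}) gives $D^2w\geq0$, so $D^2\ell\in\Int\F$ at $(\rho_i,t_0)$. In the remaining case $\rho_i>0$ and $w_{\rho\rho}=0\neq w_{\rho t}$. Then $a_i$ can be chosen to make $\ell_{tt}(\rho_i,t_0)$ as large as we wish, and $D^2\ell\in\Int\F$ by (\ref{affine}). Thus $u$ is concave in $\rho$.

{\it Step 4: the choice of $m$.} By concavity and (\ref{hess}), $D^2_yu\leq f(\tau)I$ on $\{|t|=\tau\}$. Step 2 now shows that $f$ is nondecreasing on $[0,1)$. Concavity and (\ref{bar}) also give $f\geq m$. By uniqueness, compactness and Lemma \ref{horiz}, $f(0)$ depends continuously on $m$. So it remains to show that $f(0)<a$ for small $m$.

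On the axis the equation reads
\begin{equation}\label{axis}
u_{tt}(0,t)=K(f(t)).
\end{equation}
If $f(0)\geq a$, then $u_{tt}(0,t)\leq K(a)$. As $u(0,\pm1)=0$, we get $u(0)\geq-K(a)/2$. On the other hand, taking $1+\rho_0=M/m$ in (\ref{bar}) gives
$$u(0)\leq M\log(M/m)-\tfrac12K(2m),$$
which tends to $-\infty$ as $m\to0$. Hence $f(0)=a$ for some $m\in(0,a]$, and we set $u_M=u-u(0)$.
\end{proof}

\section{Growth estimate}

From now on rotational functions are written as $u(s,t)$. Unless stated otherwise, constants depend only on $n,p,a$. The catenoid in $\R^p\times\R$ is the minimal hypersurface $\{s=\phi(t)\}$, where $\phi\phi''=(p-1)(1+(\phi')^2)$, $\phi(0)=1$ and $\phi'(0)=0$. Fix $L\geq4$ such that $\phi$ is defined and at most $2$ on $[-4/L,4/L]$.

\begin{theorem}\label{growth}
Let $u\in\Sc_T$, $T\geq1$, and $|u|\leq A$ on $B_1$. For $1\leq\tau\leq T$ we have $u(L\tau,\tau)\leq\Phi(\tau)$, and
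$$|u|\leq\Phi(\tau)(1+s^2),\qquad D^2_yu\leq\Phi(\tau)I\qquad\text{for }|t|\leq\tau/2.$$
Here $\Phi(\tau)=C\tau^C$ if $p\geq3$, $\Phi(\tau)=\exp(C\tau^C)$ if $p=2$, and $C=C(n,p,a,A)$.
\end{theorem}

For $u\in\Sc_T$ and $0\leq t<T$, concavity and (\ref{axis}) give
\begin{equation}\label{basic}
u(0,t)\leq u(s,t)\leq u(0,t)+f(t)\rho,\qquad u_{tt}(0,t)\leq C-f(t),\qquad u(0,t)\leq Ct^2.
\end{equation}
Put $b=2(n-p)/n$.

\begin{lemma}\label{cat}
Let $u\in\Sc_T$, $0<\tau\leq T$ and $S\geq L\tau/2$. Then
$$u\leq u(S,\tau)\ \text{ on }\{s\leq S/2,\ |t|\leq\tau\},\qquad u(S,\tau)\geq cS^b\tau^{2-b}.$$
\end{lemma}
\begin{proof}
Dilate the catenoid by $S/2$. Its part with $|t|\leq\tau$ lies in $\{S/2\leq s\leq S\}$, and $u$ is subharmonic on it by Theorem \ref{HL}. Since $u$ is even in $t$ and nondecreasing in $s$, the maximum principle gives the first claim.

In particular $h:=u(S,\tau)\geq0$. The function $q=h(4s^2/S^2+t^2/\tau^2)$ lies above $u$ on the boundary of the cylinder, and $q(0)=u(0)$. So $u-q$ has an interior maximum, and $1\leq\M(q)^{1/\binom np}\leq ChS^{-b}\tau^{b-2}$.
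\end{proof}

The next two lemmas compare $f$ with the number $h=u(L,1)\geq c$ in both directions.

\begin{lemma}\label{LA}
If $u\in\Sc_1$ and $0<\eta<1$, then $f(1-\eta)\leq C_\eta h$.
\end{lemma}
\begin{proof}
Put $\tau=1-\eta/2$. By Lemma \ref{cat} the superharmonic function $h-u$ is nonnegative on $\{s<1,\ |t|<1\}$. It equals $h$ at the origin. By the weak Harnack inequality,
\begin{equation}\label{L1}
\int_{\{s\leq1/2,\ |t|\leq\tau\}}(h-u)\,dx\leq C_\eta h.
\end{equation}
Let $t_0$ maximize $(\tau-t)^{n+2}f(t)$ on $[0,\tau]$. Put $f_0=f(t_0)$ and $\delta=(\tau-t_0)/4$. Then $f_0\leq f\leq2^{n+2}f_0$ on $[t_0,t_0+2\delta]$. Integrating the middle inequality of (\ref{basic}) twice gives $u(0,t)\leq C-f_0\delta^2/2$ for $t\in[t_0+\delta,t_0+2\delta]$. For these $t$ and $s\leq c\delta$, the first inequality gives $u\leq C-f_0\delta^2/4$. This set has volume comparable to $\delta^n$, so (\ref{L1}) yields $f_0\delta^{n+2}\leq C_\eta h$. Finally $(\eta/2)^{n+2}f(1-\eta)\leq(4\delta)^{n+2}f_0$ by the choice of $t_0$.
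\end{proof}

\begin{lemma}\label{LB}
There is $\eta\in(0,1/2)$, depending only on $n,p,a$, such that every $u\in\Sc_1$ satisfies $h\leq Cf(1-\eta)^\gamma$. Here $\gamma=1$ if $p\geq3$ and $\gamma=2$ if $p=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{cat}, $u(s,t)\geq c_0s^b$ for $s\geq L$ and $1/2\leq t\leq1$. Define $S$ by $c_0S^b=h$. Since $f\geq a$, we may assume that $S$ is large. Let
$$\Omega=\{L<s<S,\ 1/2<t<1\}.$$
Then $u\geq0$ on $\overline\Omega$, and $u\geq h$ on the faces $\{t=1\}$ and $\{s=S\}$.

Put $m=h/S^2=c_0S^{b-2}$. As $(2-b)(n-p)/p=b$, we have $K(m)\leq C_1h$. Define
$$G(r)=1-\frac{2L}r\quad\text{if }p\geq3,\qquad G(r)=\frac{\log(r/2L)}{\log S}\quad\text{if }p=2.$$
The function $G(|x|)$ is $p$-plurisubharmonic. On $\overline\Omega$ it is at most $1$, and it is negative on the face $\{s=L\}$. Therefore
$$v=\frac m2(s^2-L^2)+\frac{C_1h}2(t-1)\Big(t-\frac12\Big)+\frac h2G(|x|)+2h(t-1)$$
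is a subsolution. It satisfies $v\leq h$ on $\overline\Omega$, and $v\leq0$ on the faces $\{t=1/2\}$ and $\{s=L\}$. By comparison $v\leq u$ in $\Omega$. Evaluating at $(\sigma,1-\eta)$ with $L\leq\sigma\leq S$ and using (\ref{basic}), we obtain
$$\frac h2G(\sigma)-\Big(\frac{C_1}4+2\Big)\eta h\leq C+\frac{\sigma^2}2f(1-\eta).$$
If $p\geq3$, take $\sigma=4L$, so that $G(\sigma)=1/2$. If $p=2$, take $\sigma=2LS^{b/4}$, so that $G(\sigma)=b/4$ and $\sigma^2=C\sqrt h$. In both cases a small fixed $\eta$ makes the left side at least $ch$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $H(\tau)=\tau^{-2}u(L\tau,\tau)$. For $\tau\leq T$ the function $\tau^{-2}u(\tau x)$ belongs to $\Sc_1$. Take $\eta$ from Lemma \ref{LB} and put $\lambda=(1-\eta)/(1-\eta/2)<1$. Lemma \ref{LB} at scale $\tau$ and Lemma \ref{LA} at scale $\lambda\tau$ give
$$H(\tau)\leq Cf\big((1-\eta)\tau\big)^\gamma\leq CH(\lambda\tau)^\gamma.$$
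For $\tau\geq1$ we iterate this at most $C(1+\log\tau)$ times, until the argument lies in $[\lambda/2L,1/2L]$. There $H\leq CA$. Hence $H(\tau)\leq\Phi(\tau)$. By Lemma \ref{LA}, $a\leq f(t)\leq C\Phi(\tau)$ for $|t|\leq\tau/2$. All claims now follow from (\ref{axis}), (\ref{basic}) and $D_y^2u\leq f(t)I$, after enlarging the constant in $\Phi$.
\end{proof}

\section{Failure of the Liouville theorem}

We prove Theorem \ref{A} in the following more precise form.

\begin{theorem}
For every $a>0$ there is a rotational real analytic solution $u\neq Q_a$ of (\ref{eq}) on $\R^n$ whose second order Taylor polynomial at the origin is $Q_a$. It satisfies $|u|\leq\Phi(1+2|t|)(1+s^2)$, with $\Phi$ as in Theorem \ref{growth}.
\end{theorem}
\begin{proof}
Let $u_M$ be given by Theorem \ref{slab}. By Lemma \ref{cat}, $u_M(L/2,1)\geq0$. The form of the boundary data then gives $u_M(L,1)\geq cM$.

The second order Taylor polynomial of $u_M$ at the origin is $Q_a$. So the continuous function
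$$\omega_M(r)=r^{-2}\sup_{B_r}|u_M-Q_a|,\qquad0<r\leq1,$$
tends to $0$ as $r\to0$. Let $r_M$ be the least $r$ with $\omega_M(r)=a/4$, and let $r_M=1$ if there is none. Put
$$T_M=1/r_M,\qquad v_M(x)=r_M^{-2}u_M(r_Mx).$$
Then $v_M\in\Sc_{T_M}$ and $|v_M-Q_a|\leq a/4$ on $B_1$. Theorem \ref{growth} applies with constants independent of $M$, and gives
$$cM\leq u_M(L,1)=T_M^{-2}v_M(LT_M,T_M)\leq\Phi(T_M).$$
Hence $T_M\to\infty$ as $M\to\infty$. In particular $\sup_{B_1}|v_M-Q_a|=a/4$ for large $M$.

By Theorems \ref{growth} and \ref{est}, a subsequence of $v_M$ converges locally uniformly on $\R^n$ to a rotational weak solution $u$. It has the stated growth, $D^2_yu$ is bounded above in every slab, and
$$\sup_{B_1}|u-Q_a|=a/4.$$
It is not constant on $\{t=0\}$, because $u(1,0)\geq a/4>u(0)$. It is not constant on any other horizontal hyperplane, by the lower bound in Lemma \ref{cat}. By Lemma \ref{horiz}, $u$ is real analytic and the convergence holds in $C^2_{loc}$. So the second order Taylor polynomial of $u$ at the origin is $Q_a$. Since $u\neq Q_a$, it is not a quadratic polynomial.
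\end{proof}

\section{Positive solutions}

Theorem \ref{B} follows from the next statement by adding a constant.

\begin{theorem}\label{pos}
Under the assumptions of Theorem \ref{B} there are a homogeneous function $U\geq0$, $U\not\equiv0$, of degree $d$, and a real analytic solution $u$ of (\ref{eq}) on $\R^n$ with $U-C\leq u<U$. Here $d=5$ if $p\leq n-3$, and $d=100$ otherwise.
\end{theorem}

In this section $x=(x',z)$, where $z$ has at most $p-3$ components, and $r=|x'|$. The Hessian of $U$ degenerates along its zero set. The function $\chi$ in the next lemma compensates for this.

\begin{lemma}\label{trap}
Let $U\in C^{1,1}_{loc}$ and $\chi\in C^0$ be functions of $x'$ with the following properties.

{\rm(a)} $D^2U\in\pa P_p$ almost everywhere.

{\rm(b)} $\chi$ is smooth near the set $\{\chi\geq U\}$, and $\chi-U\leq C/(1+r)$.

{\rm(c)} For large $r$, both $D^2U$ almost everywhere on $\{U>\chi\}$ and $D^2\chi$ on $\{\chi\geq U\}$ have all $p$-sums at least $-Cr^{-3}$, and at least $7/10$ of their $p$-sums are at least $cr$.

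Then (\ref{eq}) has a real analytic solution on $\R^n$ with $U-C(1+r)^{-1/3}\leq u<U$.
\end{lemma}
\begin{proof}
Let $\psi=(1+r^2)^{-1/6}$. In units of $\frac13(1+r^2)^{-7/6}$, the Hessian of $-\psi$ in $x'$ has one eigenvalue at least $-4/3$ and all the others equal to $1$. Every $p$-sum involves at least three of these. Hence $-D^2\psi-c(1+r)^{-7/3}I\in P_p$.

We claim that $\underline u=\max(U,\chi)-B\psi$ is a subsolution for large $B$. Let $V$ be $U$ on $\{U>\chi\}$ and $\chi$ near $\{\chi\geq U\}$. It suffices to check that $D^2(V-B\psi)\in\F$, almost everywhere on the first set and everywhere on the second. For large $r$, (c) gives
$$\M(V-B\psi)^{1/\binom np}\geq(cr)^{7/10}(cBr^{-7/3})^{3/10}\geq1.$$
For bounded $r$ the Hessian of $V$ is bounded, and the term $-B\psi$ dominates. This proves the claim. By (b) we also have $\underline u\leq U$ for large $B$.

By (a), $U$ is a supersolution. So is $U-\e\zeta$, for any smooth compactly supported $\zeta\geq0$ and small $\e>0$, because $D^2U$ is locally bounded. Solve (\ref{eq}) on $B_R$ with smooth boundary data within $1/R$ of $\underline u$, and let $R\to\infty$ along a subsequence. We obtain an entire weak solution with $\underline u\leq u\leq U-\e\zeta$ for all such $\zeta$ and $\e$. In particular $U-B\psi\leq u<U$.

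Fix $x_0=(x_0',z_0)$ and put $\e=(U-u)(x_0)/4$. Choose $R>|x_0'|$ with $B\psi<\e/2$ for $r=R$. Let $\tilde U$ be a mollification of $U$ with $|\tilde U-U|<\e/2$ for $r\leq R$. For small $\delta>0$ the function
$$w=\tilde U-\e\psi-\e-\delta|z-z_0|^2$$
is $p$-plurisubharmonic near $\{r\leq R\}$. It satisfies $w(x_0)>u(x_0)$. Also $w<u$ for $r=R$, and for $r\leq R$ when $|z-z_0|$ is large. By Lemma \ref{reg}, $u$ is real analytic near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
We construct $U$ and $\chi$. In each case $\chi$ is understood to be multiplied by a smooth cutoff with values in $[0,1]$ which vanishes for $r\leq2$ and equals $1$ for $r\geq3$.

{\it Case 1: $3\leq p\leq n-3$.} Write $n-p+3=k+l$ with $k,l\geq3$ and $|k-l|\leq1$. Let $x'\in\R^k\times\R^l$, so that $z\in\R^{p-3}$. Let $s\leq t$ be the norms of the two components of $x'$, and put
$$U=5s^3t^2-s^5,\qquad\chi=s^2t.$$
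The function $U$ is nonnegative. It is $C^2$, since the two expressions meeting along $\{s=t\}$ differ by $(t-s)^3(t^2+3st+s^2)$. By symmetry we may assume that $s$ is the norm of the component in $\R^k$. Apart from $p-3$ zeros, the eigenvalues of $D^2U$ are
$$30st^2+10s^3,\quad 15st^2-5s^3\ \ (k-1\text{ times}),\quad10s^3\ \ (l-1\text{ times}),\quad-20s^3.$$
The least $p$-sum is $0$, which is (a). On $\{\chi\geq U\}$ we have $4st\leq1$. So this set avoids $\{s=t\}$ for $r\geq2$, and $\chi\leq1/(16t)$ on it. This gives (b).

For (c), note that the proportion of the $p$-sums which avoid $k$ given eigenvalues is
$$\prod_{i=0}^{k-1}\frac{n-p-i}{n-i}\leq\frac{l(l-1)(l-2)}{(k+l)(k+l-1)(k+l-2)}\leq\Big(\frac47\Big)^3<\frac3{10}.$$
Let $r$ be large and $U>\chi$, so that $5st>1$. If $s\leq t/2$, every $p$-sum containing one of the $k$ largest eigenvalues is at least $8st^2\geq cr$. If $s\geq t/2$, a $p$-sum is at least $cr^3$ unless it contains the last eigenvalue and omits the first. The proportion of such sums is $p(n-p)/(n(n-1))\leq3/10$, as $n\geq6$.

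Apart from the zeros, the eigenvalues of $D^2\chi$ are $2t$ ($k-1$ times), $s^2/t$ ($l-1$ times) and $t\pm\sqrt{t^2+4s^2}$. The least one is at least $-2s^2/t$. So on $\{\chi\geq U\}$, for large $r$, all $p$-sums are nonnegative, and those containing one of the $k$ largest eigenvalues are at least $t$. Thus (c) holds.

{\it Case 2: $p=n-1\geq7$ or $p=n-2\geq8$.} Put $\nu=n-p-1$. If $\nu=0$, let $x'\in\R^4\times\R^4$ and let $s\leq t$ be the norms of its components. If $\nu=1$, let $x'$ be a real $2\times5$ matrix with singular values $s\leq t$. In both cases $r^2=s^2+t^2$, and $(t^2-s^2)^2$ is a polynomial in $x'$.

Where $0<s<t$, the Hessian in $x'$ of a function $V(s,t)$ has the following eigenvalues: those of its Hessian in $(s,t)$, then $V_s/s$ and $V_t/t$ three times each, and, if $\nu=1$, also $(V_t\pm V_s)/(t\pm s)$. Write $s=r\sin\theta$, $t=r\cos\theta$ and $\xi=\pi/4-\theta$, and consider
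$$V=r^d\exp\Big(-d\int_0^\theta g\Big),\qquad g=g(\theta)>0.$$
In units of $dV/r^2$, the eigenvalues are those of the block
\begin{equation}\label{block}
\begin{pmatrix}d-1&-(d-1)g\\-(d-1)g&1+dg^2-g'\end{pmatrix},
\end{equation}
then $1-g\cot\theta$ and $1+g\tan\theta$ three times each, and $1-g\tan\xi$ and $1+g\cot\xi$, each $\nu$ times. Outside the block, and apart from $1+g\cot\xi$, they are at most $1+g$ and add up to
$$e=6(1-g\cot2\theta)+\nu(1-g\tan\xi).$$
If $e\geq0$, the smaller eigenvalue of (\ref{block}) equals $-e$ exactly when
\begin{equation}\label{ode}
g'=1+e+g^2\Big(1+\frac{(d-1)e}{d-1+e}\Big).
\end{equation}
The larger one is then $\beta=d-1+(d-1)^2g^2/(d-1+e)$.

Take $d=100$ and consider the region
$$\tfrac7{12}\tan2\theta\leq g\leq\tan2\theta,\qquad0<\theta<\pi/4.$$
There $0<g\tan\xi\leq1/2$ and $0\leq e\leq7/2$. On the upper boundary $e<1$, so (\ref{ode}) gives $g'<2(1+g^2)=(\tan2\theta)'$. On the lower boundary $e\geq5/2$, so $99e/(99+e)>17/7$ and
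$$g'>\tfrac76+\tfrac{24}7g^2=\big(\tfrac7{12}\tan2\theta\big)'.$$
Hence a solution which starts in the region at $\theta=\e$ stays in it on $[\e,\pi/4)$. Letting $\e\to0$ along a subsequence, we get a solution $g$ in the region on all of $(0,\pi/4)$. Let $U$ be the corresponding function $V$. With $\omega=\cos2\theta$ we have
$$(t^2-s^2)^{50}=r^{100}\omega^{50}\leq U\leq r^{100}\omega^{29}.$$
All eigenvalues of $D^2U$ are $O(Ur^{-2}\omega^{-2})$, hence locally bounded. The gradient extends continuously across $\{s=0\}$ and $\{s=t\}$. So $U\in C^{1,1}_{loc}$.

The $n-p$ largest eigenvalues are $\beta$ and, if $\nu=1$, $1+g\cot\xi$. The others, including the zeros coming from $z$, are at most $1+g$ and add up to $0$. This proves (a). Moreover every $p$-sum containing $\beta$ is at least $\beta-1-g\geq1+g^2\geq\omega^{-2}/3$ in the above units. The proportion of these sums is $p/n\geq4/5$.

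Put $\chi=(t^2-s^2)^2/r=r^3\omega^2$, which is smooth for $r>0$. On $\{U>\chi\}$, for large $r$, the sums just mentioned are at least $cUr^{-2}\omega^{-2}\geq cr$. On $\{\chi\geq U\}$ we have $t^2-s^2\leq1$. So there $\chi\leq1/r$ and $\omega\leq r^{-2}$, which gives (b).

Finally, $\chi$ is the function $V$ with $d=3$ and $g=\frac43\tan2\theta$. Then $e$ is bounded and the lower right entry of (\ref{block}) is $\frac32g^2-\frac53$. For small $\omega$ one eigenvalue of the block is therefore bounded and the other is at least $g^2$. So on $\{\chi\geq U\}$, for large $r$, all $p$-sums of $D^2\chi$ are at least $-C\chi/r^2\geq-Cr^{-3}$. Those containing the large eigenvalue of the block are at least $cg^2\chi/r^2\geq cr$. These bounds extend to $\{s=t\}$ by continuity, and (c) holds.

In both cases Lemma \ref{trap} gives the required solution. It is not a quadratic polynomial, since $u-U$ is bounded and $d>2$.
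\end{proof}

\end{document}
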